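\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rep}{rep}
\def\P{\mathscr P}
\def\R{\mathscr R}
\def\B{\mathscr B}
\def\C{\mathcal C}
\def\AA{\mathbb A}
\def\DD{\mathbb D}
\def\EE{\mathbb E}
\def\ze{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The posets whose socle-projective categories are realized in a punctured polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
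Bravo Rios, Schiffler and Serna realized the category of socle-projective modules of a poset of type $\DD$ as a full subcategory of $\C/T$, the arc category of a punctured polygon modulo a triangulation. We determine all finite connected posets that admit such a realization, with no restriction on the polygon, the triangulation or the functor. Apart from the posets of type $\AA$, they come from three explicit families of trees, which we call diamonds, forks and kites. For each such poset we construct a realization and describe its arcs by crossing numbers. We give two applications. First, we decide when the quiver of $T$ can be chosen to be a Dynkin quiver, and show that this is not always possible. Second, we describe the indecomposable socle-projective modules for the analogous posets over quivers of type $\EE$.
\end{abstract}

\section{Introduction}

Geometric models describe the objects and morphisms of a category of representations by curves on a surface. Cluster categories of type $\AA$ are modelled by the diagonals of a polygon \cite{CCS}, and those of type $\DD$ by the category $\C$ of tagged arcs of a once-punctured polygon \cite{Sch}. For each triangulation $T$, the quotient $\C/T$ is the module category of a cluster-tilted algebra with quiver $Q_T$ \cite{BMR1}.

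Representations of posets go back to Nazarova and Roiter \cite{NR}. For a poset $\P$ with any number of maximal points, Simson \cite{Sim} studied the category of peak spaces, which is equivalent to the category $\md_{sp}(\Bbbk\P)$ of socle-projective modules over the incidence algebra.

Schiffler and Serna \cite{SS} linked the two subjects by realizing $\md_{sp}(\Bbbk\P)$ in a polygon when $\P$ is of type $\AA$. Bravo Rios, Schiffler and Serna \cite[Theorem 4.17]{BSS} then realized it as a full subcategory of $\C/T$ when $\P$ is of type $\DD$. In their theorem, $Q_T$ is a Dynkin quiver on the points of $\P$ and the embedding is restriction to $Q_T$. To our knowledge, this is the most general result of its kind so far.

In this paper we remove these hypotheses and find the exact range of the punctured model. We introduce posets of generalized type $\DD$ (Definition \ref{def:frame}). They are obtained by adding relations to a tree with one branch vertex, which may be of type $\EE$, Euclidean or wild. This class strictly contains the posets of type $\DD$.

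Our main result (Theorem \ref{thm:main}) states that the following are equivalent for a connected poset $\P$ with $n$ points which is not of type $\AA$:
\begin{itemize}
\item $\md_{sp}(\Bbbk\P)$ is equivalent to a full subcategory of $\C/T$, for some triangulation $T$ of some punctured polygon;
\item $\P$ is of generalized type $\DD$.
\end{itemize}
When they hold, the punctured $n$-gon suffices, and the arcs that occur are given by explicit conditions on their crossing numbers (Theorem \ref{thm:real}). The theorem of \cite{BSS} is a special case. The harder implication is the necessity, since nothing is assumed about the functor. The key observation is that each peak-subposet of type $\DD_4$ forces two particular modules to become arcs ending at the puncture, with opposite tags.

We give two applications. First, we determine the posets that can be realized with $Q_T$ a Dynkin quiver (Theorem \ref{thm:dynkin}), and exhibit a poset with seven points for which other triangulations are needed. Second, we obtain the description of the indecomposable modules in type $\EE$ (Corollary \ref{cor:E}).

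Section \ref{sec:prelim} fixes notation. Section \ref{sec:posets} introduces the posets, Section \ref{sec:equiv} constructs the realization, and Section \ref{sec:converse} proves the converse. The applications are in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

The field $\Bbbk$ is algebraically closed, posets are finite, and functors are $\Bbbk$-linear.

\subsection{Category of arcs of a punctured polygon}

We use the model of \cite{Sch} in the following coordinates. Label the vertices of a punctured $N$-gon, $N\ge4$, counterclockwise by the integers modulo $N$. For integers $p<q\le p+N-2$, the \emph{chord} $[p,q]$ is the arc $M_{q,p}$ of \cite{Sch}. It joins $p$ and $q$, and has the puncture on the same side as the boundary path $p,p+1,\dots,q$. The two tagged arcs from $p$ to the puncture are the \emph{radii} $[p]^+$ and $[p]^-$, also written $[p,p]$. Adding $N$ to both coordinates does not change an arc. Once coordinates are chosen, $[p,q]\le[p',q']$ means that $p\le p'$ and $q\le q'$.

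An elementary move increases one coordinate by $1$. The translation $\tau$ decreases both coordinates by $1$ and changes the tag. If $e$ denotes the crossing number, then $\dim\Hom_\C(X,Y)=e(\tau X,Y)$ \cite{Sch}. We use the following elementary properties of crossings.
\begin{itemize}
\item An arc crosses a radius at most once. It crosses a chord at most as many times as it has endpoints strictly on the unpunctured side of that chord.
\item If $[p,q]$ is a chord or a radius with tag $\ze$, then it does not cross $[t]^{-\ze}$ if and only if $p\le t+kN\le q$ for some $k\in\mathbb Z$.
\item Every triangulation contains a radius.
\end{itemize}

For a triangulation $T=\{\tau_x\}$, the functor $\Hom_\C(\tau^{-1}T,-)$ induces an equivalence
\[
\varphi_T\colon\C/T\longrightarrow\md\Lambda_T,\qquad \dim\varphi_T(\gamma)_x=e(\gamma,\tau_x),
\]
where $\Lambda_T$ is the cluster-tilted algebra with quiver $Q_T$ \cite{BMR1,Sch}. Every Dynkin quiver of type $\DD_N$ is of the form $Q_T$, and then $\Lambda_T=\Bbbk Q_T$.

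To compute compositions, take $T_0$ with $\tau^{-1}T_0=\{[0]^+,[0]^-,[0,1],\dots,[0,N-2]\}$. Its quiver is the path $N-2\to\cdots\to1$ together with the arrows $1\to+$ and $1\to-$. The representation $V=\varphi_{T_0}(Y)$ has $V_i=\Hom_\C([0,i],Y)$ and $V_\pm=\Hom_\C([0]^\pm,Y)$. Counting crossings identifies the indecomposable representations as follows.
\begin{itemize}
\item[(V1)] For $Y=[p,q]$ with $0\le p<q\le N-2$, we have $V_+=V_-=\Bbbk$. The space $V_i$ is $V_+\oplus V_-$ for $i\le p$, its diagonal for $p<i\le q$, and zero for $i>q$.
\item[(V2)] For $Y=[q]^\ze$ with $0\le q\le N-2$, we have $V_\ze=V_1=\dots=V_q=\Bbbk$, and the other spaces vanish.
\item[(V3)] For $Y=[j,i+N-2]$ with $1\le i\le j\le N-2$, we have $V_i=\dots=V_j=\Bbbk$, and the other spaces vanish.
\end{itemize}

\begin{lemma}\label{lem:hom}
The following statements hold in $\C$.
\begin{enumerate}
\item[(a)] There is a nonzero morphism $[c]^\ze\to Y$ if and only if $Y=[p,q]$ with $c\le p\le q\le c+N-2$, and $Y$ has tag $\ze$ if $p=q$. It is unique up to a scalar, and it factors through an arc $Z$ if and only if $Z$ lies in the same range and $Z\le Y$. The same holds for morphisms $Y\to[c]^\ze$, with the range $c-N+2\le p\le q\le c$ and the condition $Y\le Z$.
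\item[(b)] For arcs $X,Y$ we have $\dim\Hom_\C(X,Y)\le2$. Equality holds if and only if $X=[p,q]$ and $Y=[p',q']$ with $p<q\le p'<q'\le p+N-2$. In this case there are three distinct lines $\ell_+,\ell_-,\ell_0$ in $\Hom_\C(X,Y)$ with the following properties. The morphisms factoring through a radius with tag $\ze$ span $\ell_\ze$ if its vertex is one of $q,\dots,p'$, and are zero otherwise. The morphisms factoring through a given chord span $0$, $\ell_0$ or the whole space.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation, the source is $[0]^\ze$ or $[0,q]$. No nonzero morphism from it factors through $T_0$, so we may compute in $\rep Q_{T_0}$.

A representation (V3) has no nonzero morphism to a representation (V1) or (V2). A morphism between representations (V1) and (V2) is determined by its scalars $(\lambda_+,\lambda_-)$ at $\pm$. From a chord $[p,q]$ to a chord $[p',q']$, all pairs occur if $q\le p'$, the pairs with $\lambda_+=\lambda_-$ occur if $p\le p'<q\le q'$, and only zero occurs otherwise. If one of the two arcs is a radius with tag $\ze$, then only $\lambda_\ze$ matters. It can be nonzero exactly when the source is $\le$ the target and neither has tag $-\ze$.

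This gives the first part of (a), and it gives (b) with the two axes and the diagonal as the three lines. The reflection $[p,q]\mapsto[-q,-p]$ induces a duality of $\C$, which gives the rest of (a).
\end{proof}

\subsection{Category of socle-projective modules of a poset}

The maximal points of $\P$ are its \emph{peaks}. We write $U(x)$ for the set of peaks $z\succeq x$, and $x^\nabla=\{y:y\preceq x\}$. Following \cite{Sim}, we regard an object $M$ of $\md_{sp}(\Bbbk\P)$ as a family of finite-dimensional spaces $M_z$, one for each peak, together with subspaces
\[
M_x\subseteq\bigoplus_{z\in U(x)}M_z\qquad\text{such that}\qquad\pi_y(M_x)\subseteq M_y\ \text{ for } x\preceq y.
\]
Here $\pi_y$ is the projection onto the summands indexed by $U(y)$. A morphism is a family of linear maps at the peaks that preserves these subspaces.

For $\varnothing\ne Z\subseteq U(x)$, let $\gen{x;Z}$ be the module with $\Bbbk$ at the peaks in $Z$ and zero at the other peaks, generated by the vector $(1,\dots,1)$ at $x$. Then
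\begin{equation}\label{eq:gen}
\Hom(\gen{x;Z},M)=\{\xi\in M_x:\ \xi_z=0\text{ for }z\notin Z\}.
\end{equation}

A \emph{peak-subposet} is a full subposet $\R$ with $\max\R\subseteq\max\P$. An \emph{extension} of $K\in\md_{sp}(\Bbbk\R)$ is an object $\widetilde K$ of $\md_{sp}(\Bbbk\P)$ that agrees with $K$ on $\R$ and vanishes at the peaks outside $\R$. The smallest and the largest extension are given by
\[
K^{\min}_y=\sum_{x\in\R,\ x\preceq y}\pi_y(K_x),\qquad
K^{\max}_y=\{\xi:\ \pi_x(\xi)\in K_x\text{ for all }x\in\R,\ x\succeq y\}.
\]
For arbitrary extensions we have $\Hom(\widetilde K,\widetilde H)\subseteq\Hom(K,H)$, and the definitions give
\begin{equation}\label{eq:ext}
\Hom(K^{\min},\widetilde H)=\Hom(K,H)=\Hom(\widetilde K,H^{\max}).
\end{equation}
In particular, $K\mapsto K^{\min}$ and $K\mapsto K^{\max}$ are fully faithful.

\subsection{Posets of type $\AA$}

A \emph{claw} of $\P$ is a peak-subposet of one of the following kinds:
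\begin{itemize}
\item[$\mathcal R_1$:] three pairwise incomparable points $a,b,c$ below a peak $z$;
\item[$\mathcal R_2$:] two points $u\prec x$ below two peaks $a,b$;
\item[$\mathcal R_3$:] one point $x$ below three peaks $a,b,c$.
\end{itemize}
Its Hasse quiver is of type $\DD_4$, and the branch vertex is its \emph{centre}. A \emph{crown} is a peak-subposet whose Hasse quiver is a cycle with alternating orientation. A connected poset is \emph{of type $\AA$} if it has no claw and no crown \cite{SS}.

Let $Q$ be a quiver whose underlying graph is a tree. A poset $\P$ on its vertices is a \emph{refinement} of $Q$ if $x\prec y$ for each arrow $x\to y$, and if $U(x)$ is the set of sinks reachable from $x$, for each $x$. By \cite[Theorem 3.18]{BSS}, the posets \emph{of type $\DD$} are the refinements of Dynkin quivers of type $\DD$ that are not of type $\AA$.

We need a form of \cite[Proposition 3.8]{SS} in which the chains can be prescribed. A point lying below exactly two peaks is called a \emph{bridge}.

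\begin{lemma}\label{lem:A}
Let $\P$ be of type $\AA$. For each peak $z$, choose a partition of $z^\nabla\setminus\{z\}$ into at most two chains, and add $z$ to each chain. The arrows between consecutive points of these chains form a Dynkin quiver $L$ of type $\AA$, and $\P$ is a refinement of $L$.
\end{lemma}

\begin{proof}
The partitions exist by Dilworth's theorem \cite{Dil}. No point lies below three peaks. A bridge is minimal, and it is the only point below both of its peaks. Consider the graph whose vertices are the peaks and whose edges are the bridges. It is connected, and it has no cycle because there is no crown. Each chain contains at most one bridge, as its least point, so this graph is a path. Gluing the chains along it gives the claim.
\end{proof}

\section{Posets of generalized type $\DD$}\label{sec:posets}

\subsection{Definition}

\begin{definition}\label{def:frame}
A \emph{frame} is a tree quiver $Q$ with at least four vertices, together with at most one prescribed relation. It is built from a Dynkin quiver $L$ of type $\AA$ with at least two vertices, and a vertex $v$ of $L$, in one of three ways.
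\begin{description}
\item[Diamond.] Exactly one arrow $v\to w$ starts at $v$. Rename $v$ as $a$, and add a vertex $b$ and an arrow $b\to w$. If $L$ has an arrow $u\to v$, prescribe $u\prec b$.
\item[Fork.] The vertex $v$ is an end of $L$. Add two paths $v\to a_1\to\cdots\to a_r$ and $v\to b_1\to\cdots\to b_s$, where $r,s\ge1$.
\item[Kite.] The vertex $v$ is an end and a source of $L$. Add a path $a_1\to\cdots\to a_r$, where $r\ge1$, a vertex $a_0$, and arrows $a_0\to v\to a_r$. Prescribe $a_0\prec a_1$.
\end{description}
A poset is \emph{of generalized type $\DD$}, with this frame, if it is a refinement of $Q$ in which the prescribed relation holds.
\end{definition}

The admissible quivers of \cite{BSS} are the diamonds in which $v$ is an end of $L$, the forks with $r=s=1$, and the kites with $r=1$. Hence every poset of type $\DD$ is of generalized type $\DD$, by \cite[Theorem 3.18]{BSS}.

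\begin{example}
The fork with $L=(v\to c)$ and $r=s=2$ is a quiver of type $\EE_6$. Its poset is not of type $\DD$. Indeed, no point above $v$ lies below two peaks. So in any tree that the poset refines, three arrows start at $v$, and the branches are $\{a_1,a_2\}$, $\{b_1,b_2\}$ and $\{c\}$.
\end{example}

\subsection{Restriction to a tree}

Let $\P$ be a refinement of an arbitrary tree quiver $Q$. Adapting the terminology of \cite{SS}, we call a relation $s\prec t$ \emph{alien} if $Q$ has no path from $s$ to $t$. As in \cite[Proposition 3.13]{BSS}, $\md_{sp}(\Bbbk\P)$ is the full subcategory of $\md_{sp}(\Bbbk Q)$ defined by the inclusions $\pi_t(M_s)\subseteq M_t$ for the alien relations.

Let $s\prec t$ be alien and let $z\in U(t)$. The paths from $s$ and from $t$ to $z$ first meet at a vertex $m\ne s,t$. Since $Q$ is a tree, $m$ does not depend on $z$, and so $U(m)=U(t)$. We write $m=s\vee t$. For $d\in\mathbb N^{Q_0}$, consider the conditions
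\begin{itemize}
\item[(S)] $d_x\le\sum_{x\to y}d_y$ for every vertex $x$ of $Q$ that is not a sink;
\item[(F)] $d_s=0$ or $d_t=d_{s\vee t}$, for every alien relation $s\prec t$.
\end{itemize}

Recall that a representation is \emph{exceptional} if it is indecomposable and has no self-extensions. Equivalently, its endomorphism ring is $\Bbbk$ and the Tits form takes the value $1$ on its dimension vector. Attaching a new end vertex by an identity map therefore preserves exceptionality.

\begin{proposition}\label{prop:tree}
An exceptional representation $M$ of $Q$ is socle-projective if and only if $d=\underline{\dim}\,M$ satisfies {\rm(S)}. It belongs to $\md_{sp}(\Bbbk\P)$ if and only if $d$ satisfies {\rm(S)} and {\rm(F)}.
\end{proposition}

\begin{proof}
The orbit of $M$ is dense in the space of representations of dimension vector $d$. Hence $M$ has every open property, invariant under isomorphism, that some such representation has. Being socle-projective means that $M_x\to\bigoplus_{x\to y}M_y$ is injective whenever $x$ is not a sink. This proves the first statement.

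Assume (S), let $s\prec t$ be alien, and put $m=s\vee t$. The map $M_t\to M_m$ is injective because $U(t)=U(m)$. The required inclusion says that its image contains the image of $M_s\to M_m$. This holds if $d_s=0$ or $d_t=d_m$.

Otherwise $d_s\ne0$ and $d_t<d_m$. The support of $M$ is connected, so it contains the path from $s$ to $m$. The maps along this path can be chosen so that their composite reaches a vector outside the image of $M_t$. Thus $M_s\oplus M_t\to M_m$ has rank greater than $d_t$ for some representation, and hence for $M$. So the inclusion fails.
\end{proof}

\section{Categorical Equivalence}\label{sec:equiv}

Let $\P$ be of generalized type $\DD$, with $n$ points and a fixed frame $Q$. Let $\B$ be the poset generated by the arrows of $Q$ and the prescribed relation. It is a refinement of $Q$, and we have full subcategories
\[
\md_{sp}(\Bbbk\P)\subseteq\md_{sp}(\Bbbk\B)\subseteq\rep Q.
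\]

\subsection{The triangulation and the sp-arcs}

We define a triangulation $T=\{\tau_x\}_{x\in\P}$ of the punctured $n$-gon and a functor $\Psi\colon\md_{sp}(\Bbbk\B)\to\md\Lambda_T$. The relations quoted below are those of \cite{BMR2} for types II and IV of Vatne's classification \cite{Vat}; they are listed in \cite[Section 1]{BHL}.

\emph{Diamond.} Let $\tau_a,\tau_b$ be the two radii at one corner of a punctured digon with sides $\tau_u,\tau_w$. If $u$ does not exist, its side is a boundary edge. Outside the digon, triangulate according to the components of $L\setminus\{v\}$. If $u$ does not exist, we choose the corner so that $Q_T=Q$. Otherwise we choose it so that $Q_T$ is $Q$ with the additional arrows $u\to b$ and $\eta\colon w\to u$. The relations say that the two paths from $u$ to $w$ are equal, and that the composite of $\eta$ with any arrow at $a$ or $b$ is zero.

\emph{Kite.} Let $\tau_{a_0},\dots,\tau_{a_r}$ be radii with the same tag at consecutive vertices, and let $\tau_v$ be the chord enclosing them. Outside $\tau_v$, triangulate according to $L$. For $r=1$ we get $Q_T=Q$. For $r\ge2$, the quiver $Q_T$ is $Q$ with the additional arrows $a_0\to a_1$ and $\eta\colon a_r\to a_0$. The two paths from $a_0$ to $a_r$ are equal, and the paths $v\to a_r\to a_0$ and $a_r\to a_0\to v$ are zero. The remaining relations are zero relations containing $\eta$.

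In both cases $\Bbbk\B=\Lambda_T/(\eta)$, or $\Bbbk\B=\Lambda_T$ if there is no arrow $\eta$. We let $\Psi$ be the resulting inclusion.

\emph{Fork.} Let $Q_T$ be the Dynkin quiver of type $\DD_n$ consisting of $L$, the path
\[
v\to a_1\to\cdots\to a_{r-1}\to b_1\to\cdots\to b_{s-1},
\]
and arrows from the last vertex of this path to $a_r$ and to $b_s$. Put
\[
(\Psi M)_{a_i}=M_{a_i}\oplus M_{b_1}\quad(i<r),\qquad(\Psi M)_{b_j}=M_{a_r}\oplus M_{b_j}\quad(j<s),
\]
and $(\Psi M)_x=M_x$ at the other vertices. The new spaces form a flag in $M_{a_r}\oplus M_{b_s}$. A pair of maps at $a_r$ and $b_s$ preserves this flag if and only if it preserves all $M_{a_i}$ and $M_{b_j}$.

Thus $\Psi$ is fully faithful in all three cases. For an arc $\gamma\notin T$, write $e_x=e(\gamma,\tau_x)$. We define the vector $d=d(\gamma)$ by $d_x=e_x$, except that for a fork
\[
d_{b_j}=e_{b_j}-e_{a_r}\quad(j<s),\qquad d_{a_i}=e_{a_i}-d_{b_1}\quad(i<r).
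\]
By construction, $\Psi M\cong\varphi_T(\gamma)$ implies $\underline{\dim}\,M=d(\gamma)$.

\begin{definition}
An arc $\gamma\notin T$ is a \emph{$\star$-arc} if $d(\gamma)$ is nonnegative, has connected support in $Q$, and satisfies (S). It is an \emph{sp-arc} if $d(\gamma)$ also satisfies (F). We write $(\C/T)_\P$ for the full subcategory of $\C/T$ formed by the direct sums of sp-arcs.
\end{definition}

\subsection{The functor $\Theta$}

\begin{lemma}\label{lem:star}
If $\gamma$ is a $\star$-arc, then $\varphi_T(\gamma)\cong\Psi M$ for some $M\in\md_{sp}(\Bbbk\B)$ that is exceptional as a representation of $Q$.
\end{lemma}

\begin{proof}
Put $V=\varphi_T(\gamma)$. For a diamond or a kite, it suffices to show that $\eta$ acts as zero and that $V|_Q$ is exceptional, since $V$ is then socle-projective by Proposition \ref{prop:tree}. This is clear if $Q_T=Q$, so for these two frames we assume that $\eta$ exists.

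\emph{Diamond.} If $e_w=0$, then $e_a=e_b=0$ by (S). So if $e_u=0$ or $e_w=0$, then $V$ is an indecomposable representation of a Dynkin subquiver of $Q$, and we are done. Otherwise $\gamma$ has one endpoint on each side of the digon, and hence $e_x\le1$ for all $x$. Connectedness gives $e_a=1$. If $\eta$ acted nontrivially, both arrows at $a$ would act as zero and $V$ would decompose. So $\eta$ acts as zero. The nonzero arrows of $V$ connect its support, so one of the two paths from $u$ to $w$ is nonzero, and hence both are. Thus $V|_Q$ is indecomposable with all $e_x\le1$, and it is exceptional.

\emph{Kite.} If $e_{a_r}=0$, then $e_{a_1}=\dots=e_{a_r}=0$ by (S). So if $e_{a_0}=0$ or $e_{a_r}=0$, we conclude as above. Otherwise $e_{a_0}=e_{a_r}=1$, all $e_{a_i}\le1$, and $e_v\ne0$. If $\eta$ acted nontrivially, the arrows $a_0\to v\to a_r$ would both act as zero and $V$ would decompose. So $\eta$ acts as zero.

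Let $V'$ be the restriction of $V$ to the subquiver of type $\DD$ on $L\cup\{a_0,a_r\}$. Let $f$ be an idempotent endomorphism of $V'$. If the path $a_0\to a_1\to\cdots\to a_r$ is nonzero on $V$, then so is $a_0\to v\to a_r$. Hence $f_{a_0}=f_{a_r}$, and we extend $f$ by this scalar. Otherwise some arrow of the path acts as zero, and we extend $f$ by $f_{a_0}$ before this arrow and by $f_{a_r}$ after it. In both cases we obtain an idempotent endomorphism of $V$. Therefore $V'$ is indecomposable. Its orbit is dense, so $a_0\to v\to a_r$ is nonzero on it. Hence all arrows $a_i\to a_{i+1}$ act as isomorphisms, and $V|_Q$ is exceptional.

\emph{Fork.} It suffices to find an exceptional representation $M$ of $Q$ with dimension vector $d=d(\gamma)$. Indeed, $M$ is then socle-projective, and $\Psi M$ is indecomposable with the same dimension vector as $V$. So $\Psi M\cong V$ by Gabriel's theorem.

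By (S) we have $d_{a_1}\le\dots\le d_{a_r}\le1$, and likewise for the $b_j$. If the support of $d$ contains some $a_i$ or $b_j$ but not $v$, then $d$ is the dimension vector of an indecomposable projective representation. Otherwise, connectedness shows that all $d_{a_i}$ are equal and all $d_{b_j}$ are equal. Then $e_x=e_{a_r}+e_{b_s}$ for $x=a_1,\dots,a_{r-1},b_1,\dots,b_{s-1}$. Let $Q'$ be the quiver of type $\DD$ consisting of $L$ and the arrows $v\to a_r$ and $v\to b_s$. Substituting into the Tits forms gives $q_{Q'}(d|_{Q'})=q_{Q_T}(\underline{\dim}\,V)=1$. So $d|_{Q'}$ is a positive root, and inserting identity maps into its indecomposable representation gives $M$.
\end{proof}

\begin{theorem}\label{thm:real}
For every poset $\P$ of generalized type $\DD$ there is an equivalence
\[
\Theta\colon(\C/T)_\P\longrightarrow\md_{sp}(\Bbbk\P)
\]
such that $\Psi\Theta\cong\varphi_T$ and $\underline{\dim}\,\Theta(\gamma)=d(\gamma)$ for every sp-arc $\gamma$.
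\end{theorem}

\begin{proof}
Since $\Psi$ is fully faithful and $\varphi_T$ is an equivalence, we only need to match the indecomposable objects. If $\gamma$ is an sp-arc, the module $M$ of Lemma \ref{lem:star} lies in $\md_{sp}(\Bbbk\P)$ by Proposition \ref{prop:tree}.

Conversely, let $M\in\md_{sp}(\Bbbk\P)$ be indecomposable, and write $\Psi M\cong\varphi_T(\gamma)$. As a representation of $Q$, the module $M$ is indecomposable and socle-projective, so $\gamma$ is a $\star$-arc. By Lemma \ref{lem:star} and the full faithfulness of $\Psi$, the representation $M$ is exceptional. Proposition \ref{prop:tree} now gives (F).
\end{proof}

When $Q$ is admissible, $Q_T=Q$ and $\Psi$ is the restriction functor, so we recover \cite[Theorem 4.17]{BSS}.

\section{The Converse}\label{sec:converse}

In this section $T$ is an arbitrary triangulation of a punctured $N$-gon, and $\Hom$ between arcs refers to $\C/T$. Two objects are \emph{linked} if there is a nonzero morphism between them in at least one direction. By Lemma \ref{lem:hom}(a), radii with opposite tags are never linked.

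\subsection{Tripods}

A \emph{tripod} is a family $(X;A_1,A_2,A_3;Y)$ of indecomposable objects such that $\dim\Hom(X,Y)=2$, and the morphisms $X\to Y$ factoring through $A_1$, $A_2$ and $A_3$ span three distinct lines.

Consider a tripod in $\C/T$. By Lemma \ref{lem:hom}(b), we have $\Hom(X,Y)=\Hom_\C(X,Y)$ and the three lines are $\ell_+,\ell_-,\ell_0$. Hence \emph{$X$, $Y$ and one of the $A_i$ are chords, and the other two $A_i$ are radii $A^+$ and $A^-$ with opposite tags}. If $X=[x',x]$ and $Y=[y,y']$ are written as in that lemma, then
\begin{equation}\label{eq:free}
\text{$A^\pm$ start at vertices among $x,\dots,y$, and no radius of $T$ does.}
\end{equation}

Call an arc $W\notin T$ an \emph{$\ze$-predecessor} of the tripod if the following conditions hold:
\begin{itemize}
\item $\Hom(W,A^\ze)\ne0$ and $\Hom(A^\ze,W)=0$;
\item if $W$ is a chord, then $\Hom(W,A^{-\ze})=0$ and some composite $W\to X\to A^\ze\to Y$ is nonzero.
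\end{itemize}

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item[(1)] If $A^\pm$ and $B^\pm$ are the radii of two tripods, then $A^\ze$ and $B^\ze$ are linked for some $\ze$.
\item[(2)] Any two $\ze$-predecessors of a tripod are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a radius $[t]^{-\ze}\in T$. By \eqref{eq:free}, the radii $A^\ze$ and $B^\ze$ are $[c]^\ze$ and $[c']^\ze$, in some order, with $t<c\le c'<t+N$. By Lemma \ref{lem:hom}(a), there is a nonzero morphism $[c]^\ze\to[c']^\ze$ in $\C$, and every arc through which it factors crosses $[t]^{-\ze}$. So it remains nonzero in $\C/T$.

(2) Write $A^\ze=[c]^\ze$ and $A^{-\ze}=[c']^{-\ze}$, with $x\le c,c'\le y$. By Lemma \ref{lem:hom}(a), an $\ze$-predecessor has coordinates $W=[p,q]$ with $c-N+2\le p\le q\le c$, and has tag $\ze$ if $p=q$.

\emph{Claim 1. If $[t]^{-\ze}\in T$ and $t<c$, then $t\le q$.}
This is clear if $q\ge c-1$. Otherwise $\C$ has a nonzero morphism $[c]^\ze\to[p+N,q+N]=W$. It vanishes in $\C/T$, so it factors through some $[s,s']\in T$ with $c\le s\le s'\le q+N$. This arc is a chord or has tag $\ze$, and it does not cross $[t]^{-\ze}$. Since $t<s$, we get $t+N\le s'\le q+N$.

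\emph{Claim 2. If $W$ is a chord, then there is $[t]^{-\ze}\in T$ with $q\le t<c$.}
The morphism $A^\ze\to Y$ factors through $[y]^\ze$. Hence some composite $W\to X\to[y]^\ze$ is nonzero in $\C/T$, and Lemma \ref{lem:hom}(a) gives $y-N+2\le p<q\le x$. Therefore $\C$ has a nonzero morphism $W\to[c']^{-\ze}$. It vanishes in $\C/T$, so it factors through some $[s,t]\in T$ with $p\le s$ and $q\le t\le c'$. If this arc were a chord, the morphism $W\to[y]^\ze$ would factor through it as well, which is impossible. So it is $[t]^{-\ze}$, and $t<x\le c$ by \eqref{eq:free}.

Now let $W=[p,q]$ and $W'=[p',q']$ be $\ze$-predecessors. If $W$ is a chord, the two claims give $q\le q'$. Hence $q=q'$ if both are chords, and $W\le W'$ if only $W$ is a chord. Two radii are also comparable. So we may assume $W\le W'$ in every case. The nonzero morphism $W\to A^\ze$ then factors through $W'$, and $\Hom(W,W')\ne0$.
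\end{proof}

\subsection{Claws}

Fix a fully faithful functor $\md_{sp}(\Bbbk\P)\to\C/T$, and identify each indecomposable module with its arc. By \eqref{eq:ext}, every peak-subposet of $\P$ has only finitely many indecomposable socle-projective modules. This excludes crowns, a point below four peaks, and two comparable points below three peaks. Indeed, these are Euclidean quivers whose general representations of minimal imaginary dimension vector are socle-projective. In particular, $a^\nabla\cap b^\nabla$ is a chain for distinct peaks $a,b$.

Each claw carries a tripod. Let $X$ be the projective module at the centre, and let $Y$ be the indecomposable module of dimension two at the centre. By \eqref{eq:gen}, we may take as middle terms
\[
\begin{array}{llll}
\mathcal R_1:&\gen{a;z},&\gen{b;z},&\gen{c;z};\\
\mathcal R_2:&\gen{x;a},&\gen{x;b},&\gen{u;ab};\\
\mathcal R_3:&\gen{x;ab},&\gen{x;ac},&\gen{x;bc}.
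\end{array}
\]
The same symbols, read over $\P$, denote their minimal extensions. By \eqref{eq:ext}, the family $(X^{\min};\widetilde A_1,\widetilde A_2,\widetilde A_3;Y^{\max})$ is a tripod for any choice of extensions $\widetilde A_i$. Changing one extension at a time, we see that \emph{the extensions of $A_i$ are all chords, or are all radii with the same tag}. So we may speak of the radii $A^\pm$ of a claw.

A \emph{leaf} of a claw is a peak at which exactly one of $A^+$ and $A^-$ is nonzero. A claw $\mathcal R_1$ has no leaf, a claw $\mathcal R_2$ has one or two, and a claw $\mathcal R_3$ has two.

\begin{lemma}\label{lem:leaf}
Let $a$ be a leaf of a claw with centre $x$, and let $A^\ze=\gen{g;Z}$ be its radius with $a\in Z$. Then $a^\nabla\setminus x^\nabla$ is a chain, and all its points lie above $g$.
\end{lemma}

\begin{proof}
Consider the tripod formed by the maximal extensions of all five modules, and put $A=(A^\ze)^{\max}$. For $p\in a^\nabla\setminus x^\nabla$, the module $W_p=\gen{p;a}$ is an extension of the simple module at $a$. Hence $\Hom(W_p,K^{\max})=K_a$ for every module $K$ of the claw, and $\Hom(A,W_p)=0$. The composite $X\to A^\ze\to Y$ is nonzero at $a$, whereas $A^{-\ze}$ vanishes at $a$. So $W_p$ is an $\ze$-predecessor. The modules $W_p$ and $W_{p'}$ are linked only if $p$ and $p'$ are comparable. Thus Lemma \ref{lem:link}(2) gives the first statement.

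Suppose that $g\not\preceq p$. The radius $B=(A^\ze)^{\min}$ is a submodule of $A$, and it is proper because $B_p=0\ne A_p$. Since $A^\ze$ has only scalar endomorphisms, $\Hom(A,B)=0$. So $B$ is an $\ze$-predecessor. But $B_p=0$ and $(W_p)_g=0$, so $B$ and $W_p$ are not linked, by \eqref{eq:gen}. This contradicts Lemma \ref{lem:link}(2).
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\P$ be a connected poset with $n$ points which is not of type $\AA$. The following conditions are equivalent.
\begin{enumerate}
\item[(1)] The category $\md_{sp}(\Bbbk\P)$ is equivalent to a full subcategory of $\C/T$, for some triangulation $T$ of some punctured polygon.
\item[(2)] The same holds for a triangulation of the punctured $n$-gon.
\item[(3)] The poset $\P$ is of generalized type $\DD$.
\end{enumerate}
\end{theorem}

Posets of type $\AA$ always satisfy (1), by Lemma \ref{lem:A}, because $L$ is a full subquiver of a quiver of type $\DD$.

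\begin{proof}
Theorem \ref{thm:real} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. Assume (1). Since $\P$ has no crown, it has a claw. We distinguish four cases.

\medskip
\emph{Case 1. There is a claw $\mathcal R_3$.}
Name its peaks so that its radii are $\gen{x;ac}$ and $\gen{x;bc}$. By the exclusions above, $x$ is minimal and $U(x)=\{a,b,c\}$. By Lemma \ref{lem:leaf}, $a^\nabla$ and $b^\nabla$ are chains with least point $x$.

Suppose that some $y\ne x$ lies below $a$ and $c$. Then $x\prec y\prec a,c$ is a claw with middle terms $\gen{y;a}$, $\gen{y;c}$ and $\gen{x;ac}$. So one of the first two is a radius whose tag is opposite to that of $\gen{x;ac}$. However, both are extensions of simple modules of the claw $\{x,a,b,c\}$. By \eqref{eq:ext}, both map nontrivially to the maximal extension of $\gen{x;ac}$ from that claw, a contradiction. Hence $a^\nabla\cap c^\nabla=\{x\}$, and likewise $b^\nabla\cap c^\nabla=\{x\}$.

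Let $\P'$ be the connected peak-subposet obtained by deleting $b^\nabla\setminus a^\nabla$. Suppose that it has a claw. This claw does not contain $a$, since $a^\nabla$ is a chain in which only $x$ has another peak in $\P'$, and $x$ has only two peaks there. So its radii $B^\pm$, extended to $\P$, vanish at $a$ and $b$.

Let $B$ be any module vanishing at $a$ and $b$, and let $A$ be $\gen{x;ac}$ or $\gen{x;bc}$. Then $\Hom(A,B)=B_x$. Moreover, $\Hom(B,A)$ consists of the linear forms on $B_c$ that vanish on $\pi_c(B_y)$ for all $y\preceq c$ with $y\not\succ x$. Neither space depends on the choice of $A$. By Lemma \ref{lem:link}(1), one of $B^\pm$ is therefore linked to radii of both tags, a contradiction.

So $\P'$ is of type $\AA$. Apply Lemma \ref{lem:A} with a single chain at $a$, and attach the chain $b^\nabla\setminus a^\nabla$ to the greatest point $v$ of $a^\nabla\cap b^\nabla$. This gives a fork that $\P$ refines.

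\medskip
\emph{Case 2. There is no $\mathcal R_3$, and some claw $\mathcal R_2$ has two leaves.}
Its radii are $\gen{x;a}$ and $\gen{x;b}$. The set $x^\nabla\subseteq a^\nabla\cap b^\nabla$ is a chain, so $a^\nabla$ and $b^\nabla$ are chains by Lemma \ref{lem:leaf}. Their common least point lies below no third peak, so none of their points does. By connectedness, $\P=a^\nabla\cup b^\nabla$, which is the poset of a fork.

\medskip
\emph{Case 3. There is no $\mathcal R_3$, there is a claw $\mathcal R_2$, and each such claw has only one leaf.}
Take such a claw $u\prec x\prec a,b$, with leaf $a$. Its radii are $\gen{u;ab}$ and $\gen{x;b}$.

Suppose that $a^\nabla\cap b^\nabla$ contains three points $y_1\prec y_2\prec y_3$. Then $\gen{y_2;ab}$ is the first term of the tripod of $\{y_1,y_2,a,b\}$, so it is a chord. Hence the claw $\{y_2,y_3,a,b\}$ has two leaves, which is excluded. Thus $a^\nabla\cap b^\nabla=\{u,x\}$. By Lemma \ref{lem:leaf}, the other points of $a^\nabla$ form a chain $a_1\prec\dots\prec a_r=a$ above $u$. Since $U(u)=\{a,b\}$, we have $U(a_i)=\{a\}$.

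Let $\P'=\P\setminus\{u,a_1,\dots,a_{r-1}\}$, which is a connected peak-subposet. Suppose that it has a claw $\R$. Then $a\notin\R$, because $x$ is the only point below $a$ in $\P'$. Let $B$ be an extension to $\P$ of a radius of $\R$, and suppose that $B_b\ne0$. If $B_x\ne0$, then $\Hom(\gen{x;b},B)\neq0$. If $B_x=0$, then $B_u=0$, and any nonzero linear form on $B_b$ defines a morphism from $B$ to the maximal extension of $\gen{x;b}$. In both cases $B$ has the tag of $\gen{x;b}$. So at most one radius of $\R$ is nonzero at $b$. By Lemma \ref{lem:link}(1), at least one is.

Thus $b$ is a leaf of $\R$, and $\R$ has the form $u'\prec x'\prec b,b'$ with $b'\ne a$. We have $x\not\preceq x'$, since $b'\notin U(x)$. Lemma \ref{lem:leaf} gives $u'\prec x$. Then $u'$ lies below $a$, $b$ and $b'$, a contradiction.

So $\P'$ is of type $\AA$. In the quiver of Lemma \ref{lem:A}, the vertex $a$ is an end and its neighbour $x$ is a source. Hence $\P$ has as a frame the kite with $v=x$ and $a_0=u$.

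\medskip
\emph{Case 4. All claws are of kind $\mathcal R_1$.}
By Lemma \ref{lem:link}(1), they all have the same peak $z$. Put $S=z^\nabla\setminus\{z\}$. For $s\in S$, write $\gen s=\gen{s;z}$, and let $\kappa(s)$ be the module with $\Bbbk$ on $z^\nabla\setminus s^\nabla$ and zero elsewhere. Then
\begin{equation}\label{eq:kappa}
\Hom(\gen s,\kappa(t))\ne0\iff s\not\preceq t.
\end{equation}

Choose an antichain $\{a,b,c\}$ in $S$, named so that $\gen a$ has tag $+$ and $\gen b$ has tag $-$. Its claw carries a second tripod, which goes from $Y$ to the injective module $J$ at $z$. Here $\Hom(Y,J)$ is the dual of $Y_z$, and the three lines are the annihilators of $Y_a,Y_b,Y_c$. The middle terms have the extensions $\kappa(a),\kappa(b),\kappa(c)$. By \eqref{eq:kappa}, $\kappa(c)$ is a chord, $\kappa(b)$ has tag $+$, and $\kappa(a)$ has tag $-$.

The point $a$ is the only $s\in S$ such that $\gen s$ has tag $+$ and $\kappa(s)$ has tag $-$. Indeed, for any other such $s$ we have $s\not\preceq a$ or $a\not\preceq s$, and \eqref{eq:kappa} would link radii with opposite tags. The same argument applies to $b$. Consequently,
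\begin{equation}\label{eq:anti}
\text{every antichain of three points in $S$ contains $a$ and $b$.}
\end{equation}

Next, suppose that $a$ lies below a second peak $z'$. Then $b,c\not\prec z'$, so $\{a,b,c,z,z'\}$ is a peak-subposet whose Hasse quiver is of type $\DD_5$. The morphisms $X^{\min}\to Y^{\min}$ through $\gen{a;zz'}$ span the same line as those through $\gen a$. Hence $\gen{a;zz'}$ is a radius. On the other hand, this $\DD_5$ quiver has an indecomposable representation $K$ of dimension two at $a,z$ and one at $b,c,z'$. It is socle-projective by Proposition \ref{prop:tree}, and $\Hom(\gen{a;zz'},K^{\min})=K_a$ has dimension two. This contradicts Lemma \ref{lem:hom}(a). Hence $U(a)=\{z\}$, and likewise $U(b)=\{z\}$.

Form a poset $\P'$ by replacing $a$ and $b$ with one point $v$. Put $y\prec v$ if $y\prec a$ and $y\prec b$, and put $v\prec y$ if $a\prec y$ and $b\prec y$. Then $\P'$ is connected and $U(v)=\{z\}$. By \eqref{eq:anti}, it is of type $\AA$ unless there is an antichain $\{v,s,t\}$ below $z$.

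Suppose that there is such an antichain. Each of $s,t$ is incomparable with at least one of $a,b$. By \eqref{eq:anti}, we may assume that $s$ is comparable with $a$ but not with $b$, and that $t$ is comparable with $b$ but not with $a$. There are three possibilities.
\begin{itemize}
\item Suppose that $a\prec s$ and $b\prec t$. Then $\gen s$ and $\gen t$ are extensions of $X$, so each has a two-dimensional space of morphisms to $Y^{\max}$. For each of them, consider the set of radii through which a nonzero morphism to $Y^{\max}$ factors. By Lemma \ref{lem:hom}(b), these two sets are given by intervals of vertices with the same right end, so one contains the other. But $\gen a$ belongs only to the first, and $\gen b$ only to the second.
\item Suppose that $s\prec a$ and $t\prec b$. Then $\kappa(s)$ and $\kappa(t)$ are extensions of $J$. The same argument applies to the morphisms from $Y^{\min}$ to them, with the radii $\kappa(a)$ and $\kappa(b)$, and with intervals having the same left end.
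\item Otherwise, up to symmetry, $a\prec s$ and $t\prec b$. By \eqref{eq:anti}, neither $\{s,b,c\}$ nor $\{a,t,c\}$ is an antichain. Hence $c$ is comparable with $s$ and with $t$. Since $c$ is incomparable with $a$ and $b$, this forces $t\prec c\prec s$.
\end{itemize}
Each possibility is contradictory, so $\P'$ is of type $\AA$. In the quiver $L$ of Lemma \ref{lem:A}, exactly one arrow starts at $v$, because $U(v)=\{z\}$. The diamond built from $L$ and $v$ is a frame of $\P$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Dynkin triangulations}

The triangulations used in \cite{BSS} have Dynkin quivers. We now determine the range of the model under this restriction. The proof describes a hammock by a poset, in the spirit of \cite{RV}. It then uses the standard argument relating the width of a poset to embeddings of its lattice of ideals into products of chains \cite{Dil}.

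\begin{theorem}\label{thm:dynkin}
Let $\P$ be connected and not of type $\AA$. Then $\md_{sp}(\Bbbk\P)$ is equivalent to a full subcategory of $\rep\Delta$, for some Dynkin quiver $\Delta$ of type $\DD$, if and only if $\P$ has a frame of one of the following kinds: a fork, a kite, or a diamond in which $v$ is an end of $L$ or is reachable from an end of $L$.
\end{theorem}

\begin{proof}
We first construct the embeddings. Forks, and all frames with $Q_T=Q$, were treated in Section \ref{sec:equiv}.

For a kite with $r\geq2$, let $\Delta$ consist of $L$, the path $v\to a_1\to\cdots\to a_{r-1}$, and arrows from $a_{r-1}$ to $a_r$ and to $a_0$. Given $M$, keep its spaces on $L\cup\{a_r\}$ and place $M_v/M_{a_0}$ at $a_0$. At $a_i$, for $0<i<r$, place the subspace of $M_{a_r}\oplus M_v/M_{a_0}$ spanned by $M_{a_i}\oplus0$ and the image of $M_v$. Its intersection with $M_{a_r}\oplus0$ is $M_{a_i}\oplus0$, because $a_0\prec a_i$. Also, $M_{a_0}$ is the kernel of the surjection $M_v\to M_v/M_{a_0}$. Hence the morphisms of the new representations are exactly the morphisms of the original modules.

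For a diamond, let $u_1\to\cdots\to u_k\to v$ be a path starting at an end of $L$. Let $\Delta$ be obtained from $Q$ by replacing the arrows at $u_1,\dots,u_k,a,b$ with $a\to u_1$, $b\to u_1$ and $u_1\to\cdots\to u_k\to w$. At $u_i$ place
\[
(M_a\oplus M_b)/\{(\xi,-\xi):\xi\in M_{u_i}\},
\]
and let the map to $M_w$ be induced by the sum. The space $M_{u_i}$ is recovered from the kernel of the surjection from $M_a\oplus M_b$. So this functor is fully faithful as well.

For the converse, only Case 4 of Theorem \ref{thm:main} needs attention, and we keep its notation. We regard $\rep\Delta$ as a subcategory of its bounded derived category. The indecomposable objects of the latter are the arcs with integer coordinates, not reduced modulo $N$, and the shift adds $N-1$ to both coordinates of a chord \cite{Sch}. Nonzero morphisms do not decrease either coordinate.

Normalize the coordinates so that the simple module at $z$ is the chord $[0,h]$. By (V1)--(V3), an indecomposable module $E$ with $\dim E_z=1$ has one of the forms
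\[
[g,j]\ \ (0\le g<h),\qquad[j]^g\ \ (g=\pm),\qquad[j,g]\ \ (N-1\le g\le h+N-2),
\]
where $h\le j\le N-2$. This defines $j(E)$ and $g(E)$. Order the values of $g$ by
\[
0<\dots<h-1<\pm<N-1<\dots<h+N-2,
\]
with the two signs incomparable. The representations (V1)--(V3) show that a morphism $E\to E'$ which is nonzero at $z$ exists if and only if $j(E)\le j(E')$ and $g(E)\le g(E')$.

Let $C=\{s\in S:\ j(\gen s)>j(\kappa(s))\}$. By \eqref{eq:kappa}, incomparable points $s,t\in S$ satisfy $j(\gen s)\le j(\kappa(t))$ and $j(\gen t)\le j(\kappa(s))$, and likewise for $g$. So they cannot both lie in $C$, and $C$ is a chain.

Suppose that both lie outside $C$. Then $g(\gen s)\not\le g(\kappa(s))$ and $g(\gen t)\not\le g(\kappa(t))$. It follows that $g(\gen s)$ and $g(\gen t)$ are incomparable, and so are $g(\kappa(s))$ and $g(\kappa(t))$. Thus $\gen s$ and $\kappa(t)$ have one tag, while $\gen t$ and $\kappa(s)$ have the other. As in Case 4, this gives $\{s,t\}=\{a,b\}$. At least two points of $\{a,b,c\}$ lie outside $C$, so $a,b\notin C$. Hence $S\setminus C$ becomes a chain in $\P'$, and this chain contains $v$.

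We use this partition in Lemma \ref{lem:A}. It remains to show that $S\setminus C$ contains no bridge, for then the least point of this chain is an end of $L$. Suppose that $m\in S\setminus C$ is a bridge, with second peak $z'$. It is minimal, so $m\prec a,b$. Both $\gen a$ and $\gen b$ are submodules of $P=\gen{m;zz'}$ and of $\kappa(m)$. Hence
\[
P=[j_0,g_0],\qquad\kappa(m)=[j_1,g_1],\qquad g_0,g_1\ge N-1.
\]
Since $P$ maps onto $\gen m$ and $m\notin C$, we have $j_0\le j_1$.

Let $I=[p,q]$ be the injective module at $z'$. Let $E$ be the module with $\Bbbk$ on $z^\nabla\cup z'^\nabla$ and identity maps. There are nonzero morphisms $\kappa(m)\to E$ and $E\to I$, so $p\ge j_1$ and $q\ge g_1$. Since $\Hom(\kappa(m),I)=0$, the translates of (V1) and (V2) give $q\ge j_1+N-1$. In particular, $q\ge j_0+N-1$. Since $\Hom(P,I)\ne0$, the translate of (V3) then gives $p\ge g_0$.

Therefore $I\ge[N-1,h+N-1]$, which is the shift of the simple module at $z$. So a path of irreducible morphisms leads from the shift of a representation of $\Delta$ to a representation of $\Delta$. This is impossible, since $\Bbbk\Delta$ is hereditary.
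\end{proof}

\begin{example}
Let $\P$ be the poset generated by
\[
m\prec a\prec z,\qquad m\prec b\prec z,\qquad m\prec z',\qquad m'\prec z,\qquad m'\prec z''.
\]
It has as a frame the diamond built from $z'\leftarrow m\to v\to z\leftarrow m'\to z''$, so it is realized in the punctured heptagon. It contains no $\mathcal R_2$ or $\mathcal R_3$, so every frame of $\P$ is a diamond. In each of them $v$ lies below $z$, and the two maximal paths of $L$ ending at $z$ start at the bridges $m$ and $m'$. By Theorem \ref{thm:dynkin}, $\md_{sp}(\Bbbk\P)$ has no fully faithful functor to the representations of any Dynkin quiver of type $\DD$.
\end{example}

\subsection{Quivers of type $\EE$ and other trees}

\begin{corollary}\label{cor:E}
Let $\P$ be a refinement of a tree quiver $Q$ with $n$ vertices.
\begin{enumerate}
\item[(1)] Suppose that $Q$ is a Dynkin quiver, for instance of type $\EE_6$, $\EE_7$ or $\EE_8$. Then the dimension vector gives a bijection from the isomorphism classes of indecomposable objects of $\md_{sp}(\Bbbk\P)$ to the positive roots of $Q$ that satisfy {\rm(S)} and {\rm(F)}.
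\item[(2)] Suppose that $Q$ has a single branch vertex, of valence three, and that two branches are oriented away from it. Then $\md_{sp}(\Bbbk\P)$ is realized in the punctured $n$-gon, whatever the lengths of the branches.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Gabriel's theorem and Proposition \ref{prop:tree}. In (2), the quiver $Q$ is a fork, so Theorem \ref{thm:real} applies.
\end{proof}

\end{document}
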